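\documentclass[12pt, reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Scalar curvature along the continuity equation]{Scalar curvature along the continuity equation: singular fibers, crepant resolutions and minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Song and Tian proved that the normalized K\"ahler-Ricci flow has bounded scalar curvature when the canonical bundle is semiample. We show that this is false for the continuity equation of La Nave-Tian, and we determine exactly when the bound holds on K\"ahler surfaces. In Kodaira dimension one, for manifolds of any dimension, it holds if and only if all reduced fibers of the Iitaka fibration have canonical singularities. On a minimal manifold of general type whose canonical model has isolated quotient singularities, the scalar curvature has exact order $t^\gamma$ for an explicit integer $\gamma$. For an $A_k$ surface singularity $\gamma=k-1$.
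\end{abstract}
\maketitle

\section{Introduction}\label{Intro}

\noindent Perelman discovered that the scalar curvature stays bounded along the normalized K\"ahler-Ricci flow on a Fano manifold \cite{sesumtian}. On a compact K\"ahler manifold $X$ with semiample canonical bundle, the same bound for the flow
\begin{equation}\label{KRF}
\partial_t\omega=-\Ric\omega-\omega
\end{equation}
was proved by Z. Zhang \cite{zhang09} when $X$ is of general type and by Song-Tian \cite{st16} in every Kodaira dimension. This estimate holds on all of $X$, whatever the singularities of the canonical model and of the fibers over it. Hein-Lee-Tosatti \cite{hlt} later bounded the Ricci curvature on compact sets away from the singular fibers.

La Nave-Tian \cite{lt16} proposed to replace the flow by a family of elliptic equations, related to the Ricci iteration of Rubinstein \cite{rubinstein}. The counterpart of \eqref{KRF} is the normalized continuity equation
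\begin{equation}\label{CE}
(1+t)\,\omega(t)=\omega_0-t\Ric\omega(t),
\end{equation}
where $\omega_0$ is a K\"ahler metric. It has a unique solution for all $t\ge0$ when $K_X$ is nef \cite{lt16}. Its solutions tend to behave like those of the flow. For example, Y. Zhang and Z.L. Zhang \cite{zz19} showed that on minimal elliptic surfaces of Kodaira dimension one they converge to the twisted K\"ahler-Einstein metric of Song-Tian \cite{st07}.

Equation \eqref{CE} bounds the Ricci curvature from below, but it has remained open whether the scalar curvature is bounded from above as in the theorem of Song-Tian; see the discussion by Wondo in \cite{wondo22}. Adapting work of Fong-Zhang \cite{fz20}, Wondo \cite{wondo21} obtained curvature estimates for long-time solutions, which bound the Ricci curvature of every solution if one solution is already known to have bounded curvature.

In this paper we show that the answer is negative and that it is governed by the singularities. We write $R(t)$ for the scalar curvature of $\omega(t)$. Our first result is a complete criterion in Kodaira dimension one:

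\begin{thm}\label{ThmFibers}
Let $X$ be a compact K\"ahler manifold of dimension $n\ge2$ with semiample canonical bundle and Kodaira dimension one, let $f:X\to Y$ be its Iitaka fibration, and let $\omega(t)$ solve \eqref{CE} for an arbitrary K\"ahler metric $\omega_0$.
\begin{enumerate}
\item If every fiber of $f$, with its reduced structure, is normal with canonical singularities, then $-C\omega\le\Ric\omega\le C\omega$ on $X\times[1,\infty)$ for some constant $C$.
\item Otherwise $\sup_XR(t)\to\infty$ as $t\to\infty$.
\end{enumerate}
\end{thm}

\noindent A bound for $R(t)$ is equivalent to a global lower bound $\omega(t)\ge c\,\omega_0/t$. For collapsing Ricci-flat metrics over a curve, Y. Li \cite{li21} proved the corresponding lower bound when the fibers have canonical singularities. Part (1) is an adaptation of his argument, with a modification for multiple fibers, and part (2) shows that the hypothesis is the right one. In the case of elliptic K3 surfaces with nodal fibers, the failure of the lower bound for Ricci-flat metrics can also be seen from the construction of Gross-Wilson \cite{gw00}.

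The scalar curvature can be unbounded even when there is no collapsing. Suppose that $K_X$ is nef and big and that the canonical model $Y$ has only isolated quotient singularities. Over a neighborhood of a singular point, $X$ coincides with a crepant resolution $M\to\C^n/\Gamma$, and scalar multiplication lifts to an action of $\C^*$ on $M$ (see Section \ref{ALE}). At a fixed point of this action, $\lambda\in\C^*$ acts on the tangent space with eigenvalues $\lambda^{w_1},\dots,\lambda^{w_n}$. We call the integers $w_j$ the weights, and we define
\begin{equation}\label{gamma}
\gamma(X)=\min\{\gamma\ge0:\ w\ge-\gamma\text{ for every weight }w\},
\end{equation}
where all fixed points over all singular points of $Y$ are taken into account.

\begin{thm}\label{ThmRate}
Let $X$ be a compact K\"ahler manifold with nef and big canonical bundle whose canonical model has only isolated quotient singularities, and let $\omega(t)$ solve \eqref{CE} for an arbitrary K\"ahler metric $\omega_0$. Then there is a constant $C$ such that for all $t\ge1$
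\begin{equation*}
C^{-1}t^{\gamma(X)}\le 1+\sup_X|R(t)|\le Ct^{\gamma(X)}.
\end{equation*}
\end{thm}

\noindent The proof compares $\omega(t)$ with a metric obtained by gluing the Ricci-flat ALE metrics of Kronheimer \cite{kronheimer} and Joyce \cite{joyce} into the K\"ahler-Einstein orbifold $Y$. Such gluings are classical; see for instance \cite{joyce,ap06}. The source of the blow-up is that an ALE metric is scaled down to size $t^{-1/2}$ by an automorphism of $M$, and this automorphism usually moves the points of the exceptional set. The rescaled metrics have bounded geometry, but they drift away from the fixed metric $\omega_0$ which appears in \eqref{CE}.

The two theorems settle the question in complex dimension two:

\begin{corollary}\label{CorSurfaces}
Let $X$ be a compact K\"ahler surface with nef canonical bundle and Kodaira dimension $\kappa$, and let $\omega(t)$ solve \eqref{CE}. Then $R(t)$ is bounded on $X\times[1,\infty)$ if and only if one of the following holds:
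\begin{enumerate}
\item $\kappa=0$;
\item $\kappa=1$ and every fiber of the elliptic fibration is a multiple of a smooth curve;
\item $\kappa=2$ and every singular point of the canonical model is of type $A_1$.
\end{enumerate}
If $\kappa=2$, then $1+\sup_X|R(t)|$ is comparable to $t^\gamma$, where $\gamma=0$ if the canonical model is smooth, and otherwise $\gamma$ is the maximum over its singular points of the following numbers:
\begin{equation}\label{table}
\begin{array}{c|ccccc}
\text{type}&A_k&D_k&E_6&E_7&E_8\\ \hline
\gamma&k-1&2k-6&4&6&8
\end{array}
\end{equation}
\end{corollary}

\begin{remark}
Every entry of \eqref{table} occurs, on the minimal resolution of a double plane branched along a curve of large even degree with one simple singularity. So no fixed power of $t$ bounds the scalar curvature on all minimal surfaces of general type.
\end{remark}

\noindent We do not determine the rate of blow-up in Theorem \ref{ThmFibers}. For Kodaira dimension $2\le\kappa<n$ we obtain only the necessary condition of Proposition \ref{PropFiber}, and we do not treat canonical models of general type with other singularities.

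Section \ref{Prelim} fixes the notation and collects the standard estimates. Theorem \ref{ThmFibers} is proved in Section \ref{Fibers} and Theorem \ref{ThmRate} in Section \ref{GT}. In Section \ref{Surfaces} we compute the weights of the rational double points and deduce Corollary \ref{CorSurfaces}.

\section{Preliminaries}\label{Prelim}

\noindent For a K\"ahler metric $\omega$ we write $\Ric\omega=-\ddb\log\omega^n$, $R=\tr_\omega\Ric\omega$ and $\Delta_\omega=\tr_\omega\ddb$. It is convenient to set
\begin{equation*}
s=1/t\in(0,1],\qquad \omega_s=(1+s)\,\omega(t).
\end{equation*}
The letter $\omega_0$ always denotes the initial metric, and positive constants $c,C$ are independent of $s$. Equation \eqref{CE} becomes
\begin{equation}\label{CEs}
\Ric\omega_s=-\omega_s+s\omega_0,
\end{equation}
and taking the trace gives
\begin{equation}\label{Scalar}
R(t)=(1+s)\left(s\tr_{\omega_s}\omega_0-n\right).
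\end{equation}
Hence a uniform bound for the scalar curvature, a uniform bound for the Ricci curvature, and the inequality
\begin{equation}\label{Lower}
\omega_s\ge cs\,\omega_0
\end{equation}
are all equivalent.

Since $\Ric\omega_s\ge-\omega_s$, we can use the Chern-Lu inequality \cite{yauschwarz} in the following form. If $\alpha$ is locally the pullback, by a holomorphic map, of a K\"ahler metric with bisectional curvature at most $B\ge0$, then wherever $\alpha\ne0$
\begin{equation}\label{ChernLu}
\Delta_{\omega_s}\log\tr_{\omega_s}\alpha\ge-1-B\tr_{\omega_s}\alpha .
\end{equation}

Suppose that $K_X$ is semiample. A sufficiently divisible pluricanonical system defines the Iitaka fibration $f:X\to Y\subset\mathbb P^N$, which has connected fibers and normal image of dimension $\kappa$. Let $\chi$ be the multiple of the Fubini-Study form for which $\theta=f^*\chi$ equals $\ddb\log\Omega$ for some smooth volume form $\Omega$ on $X$. Defining $\varphi=\log(\omega_s^n/s^{n-\kappa}\Omega)$, we obtain from \eqref{CEs}
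\begin{equation}\label{MA}
\omega_s=\theta+s\omega_0+\ddb\varphi,\qquad \omega_s^n=s^{n-\kappa}e^\varphi\Omega.
\end{equation}
The next estimates are well known, and we recall the argument.

\begin{proposition}\label{PropBasic}
We have $|\varphi|\le C$ and $\theta\le C\omega_s$.
\end{proposition}

\begin{proof}
At a maximum of $\varphi$ we have $\omega_s^n\le(\theta+s\omega_0)^n\le Cs^{n-\kappa}\Omega$, so $\varphi\le C$. By Demailly-Pali \cite{dp10} and Eyssidieux-Guedj-Zeriahi \cite{egz08}, a bound $(\theta+s\omega_0+\ddb\varphi)^n\le Cs^{n-\kappa}\Omega$ implies a uniform bound for $\osc_X\varphi$. Integrating \eqref{MA} gives $\sup_X\varphi\ge-C$, and so $|\varphi|\le C$. Next,
\begin{equation}\label{LapPhi}
\Delta_{\omega_s}\varphi=n-\tr_{\omega_s}\theta-s\tr_{\omega_s}\omega_0,
\end{equation}
so \eqref{ChernLu} gives $\Delta_{\omega_s}(\log\tr_{\omega_s}\theta-A\varphi)\ge\tr_{\omega_s}\theta-C$ for a large constant $A$. The maximum principle bounds $\tr_{\omega_s}\theta$.
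\end{proof}

We also need two facts about a reduced hypersurface $D=\{h=0\}$ in a complex manifold $W$. Both are local, and their proofs apply to analytic germs.
\begin{enumerate}
\item[(a)] If $|dh|^{-2}$ is locally integrable on $D$, then $D$ is normal with canonical singularities. Indeed, the hypothesis says that the Poincar\'e residue, which generates $K_D$, is square integrable, so it extends holomorphically to a resolution of $D$. Thus the adjoint ideal of $D$ is trivial, which is equivalent to the conclusion \cite[Proposition 9.3.48]{lazarsfeld}.
\item[(b)] (Inversion of adjunction \cite[Theorem 5.50]{km98}.) If $D$ is normal with canonical singularities, then $(W,D)$ is purely log terminal near $D$. That is, along each exceptional divisor of a log resolution the Jacobian determinant vanishes to at least the same order as $h$.
\end{enumerate}

\section{Singular fibers}\label{Fibers}

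\noindent This section is devoted to Theorem \ref{ThmFibers}. We begin with part (2).

\subsection{Blow-up of the scalar curvature}\label{Blowup}

Assume that $0<\kappa<n$, and let $Y^\circ$ be the set of smooth points of $Y$ which are regular values of $f$. For $y\in Y^\circ$ the fiber $X_y$ carries a unique Ricci-flat metric $\omega_y^{CY}$ cohomologous to $\omega_0|_{X_y}$ \cite{yau78}. We will show that \eqref{Lower} passes to these metrics by stretching the base directions, as in Hein-Tosatti \cite{ht20}. Two results are needed.

The first is the K\"ahler case of the local Calabi estimate of Liang-Shen-Smith \cite[Theorem 1 and Remark 1]{lss}. Let $g,g_0$ be K\"ahler metrics on a fixed ball in $\C^n$ with $g=g_0-t\Ric g$ for some $t\ge1$. If $g$ is $K$-equivalent to the Euclidean metric and $\|g_0\|_{C^1}\le K$, then $g$ is bounded in $C^1$ on the ball of half the radius by a constant depending only on $K$ and the ball.

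The second is the Liouville theorem of Hein \cite{hein19}. Let $(Z,\omega_Z)$ be a compact Ricci-flat K\"ahler manifold. A Ricci-flat K\"ahler form on $\C^\kappa\times Z$ which is uniformly equivalent and cohomologous to $\omega_{\C^\kappa}+\omega_Z$ is parallel with respect to this product metric. In particular its restriction to $\{0\}\times Z$ is $\omega_Z$.

\begin{proposition}\label{PropFiber}
Assume that $0<\kappa<n$ and that $\omega_s\ge c_0s\,\omega_0$ along a sequence $s\to0$, for some $c_0>0$. Then
\begin{equation}\label{FiberLower}
\omega_y^{CY}\ge c_0\,\omega_0|_{X_y}\qquad\text{for every }y\in Y^\circ.
\end{equation}
\end{proposition}

\begin{proof}
Fix $y\in Y^\circ$; in this proof the constants $c,C$ may depend on $y$. By the hypothesis and Proposition \ref{PropBasic} we have $\omega_s\ge c(\theta+s\omega_0)$. Near $X_y$ we also have $\omega_s^n\le Cs^{n-\kappa}\Omega\le C(\theta+s\omega_0)^n$. Therefore $\omega_s$ is uniformly equivalent to $\theta+s\omega_0$ on a fixed neighborhood of $X_y$.

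Choose coordinates $v$ on $Y$ centered at $y$, and cover $X_y$ by finitely many product charts $(v,z)$ in which $f(v,z)=v$. In each chart set
\begin{equation*}
L_s(w,z)=(\sqrt s\,w,z),\qquad g_s=s^{-1}L_s^*\omega_s.
\end{equation*}
The metrics $g_s$ are defined for $|w|<c/\sqrt s$, are uniformly equivalent to the Euclidean metric, and by \eqref{CEs} satisfy
\begin{equation*}
g_s=L_s^*\omega_0-t\Ric g_s.
\end{equation*}
The forms $L_s^*\omega_0$ are uniformly bounded in $C^1$, so the Calabi estimate gives local $C^1$ bounds for $g_s$. The transition maps between the stretched charts converge smoothly to those of $\C^\kappa\times X_y$. A subsequence of $g_s$ therefore converges in $C^{\alpha}_{\rm loc}$, $0<\alpha<1$, to a closed positive form $g_\infty$ on $\C^\kappa\times X_y$ which is uniformly equivalent to a product metric.

Since $\Ric g_s=s(L_s^*\omega_0-g_s)\to0$, the function $\log\det g_\infty$ is pluriharmonic in each chart. By Schauder theory for the local potentials, $g_\infty$ is a smooth Ricci-flat K\"ahler metric. Its restriction to $\{0\}\times X_y$ is the limit of $s^{-1}\omega_s|_{X_y}$, so it is cohomologous to $\omega_0|_{X_y}$ and dominates $c_0\omega_0|_{X_y}$. By the Liouville theorem this restriction is $\omega_y^{CY}$.
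\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmFibers} (2)]
Suppose that $\sup_XR(t)$ does not tend to infinity. By \eqref{Scalar}, Proposition \ref{PropFiber} applies. Fix a point of the smooth curve $Y$ and a coordinate $y$ centered there, and regard $f$ as a function near the fiber $f^*(0)=\sum m_jD_j$. We must show that $D=\sum D_j$ is normal with canonical singularities.

For small $y\ne0$ let $\nu_y$ be the volume form on $X_y$ obtained by dividing $\Omega$ by $i\,df\wedge d\bar f$, and let $I(y)$ be its total mass. With norms taken with respect to $\omega_0$,
\begin{equation}\label{nu}
c\,|df|^{-2}\omega_0^{n-1}\le\nu_y\le C|df|^{-2}\omega_0^{n-1}\quad\text{on }X_y.
\end{equation}
The Ricci form of $\nu_y$ is $-\theta|_{X_y}=0$. Hence $(\omega_y^{CY})^{n-1}=V\nu_y/I(y)$, where $V=\int_{X_y}\omega_0^{n-1}$ does not depend on $y$. Now \eqref{FiberLower} and \eqref{nu} give
\begin{equation}\label{KeyFiber}
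I(y)\,\sup_{X_y}|df|^2\le C.
\end{equation}

Near a general point of $D_j$ there are coordinates with $f=z_1^{m_j}$. There $|df|$ is comparable to $|y|^{1-1/m_j}$ on $X_y$, so
\begin{equation*}
\sup_{X_y}|df|^2\ge c|y|^{2-2/m_j},\qquad I(y)\ge c|y|^{-2+2/m_j}
\end{equation*}
for every $j$. Letting $y\to0$ in \eqref{KeyFiber} shows that all the $m_j$ are equal to one number $m$, and that $I(y)\le C|y|^{-2+2/m}$.

In a small neighborhood $W$ of any point of $D$ we can thus write $f=h^m$, with $h$ a reduced equation of $D$. On $\{h=w\}$ we have $|df|=m|w|^{m-1}|dh|$, and so
\begin{equation*}
\int_{W\cap\{h=w\}}|dh|^{-2}\omega_0^{n-1}\le C|w|^{2m-2}I(w^m)\le C.
\end{equation*}
As $w\to0$ these level sets converge smoothly to $D$ near every compact subset of $W\cap D_{\rm reg}$. It follows that $|dh|^{-2}$ is integrable on $W\cap D$, and we conclude by fact (a).
\end{proof}

\subsection{$C^0$ estimate on the fibers}\label{FiberC0}

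For the rest of this section we assume the hypothesis of Theorem \ref{ThmFibers} (1), and we follow the strategy of Li \cite{li21}. The reduced fibers are connected and normal, hence irreducible. So each fiber has the form $mD$, and if $y$ is a coordinate centered at its image, then $y\circ f=h^m$ locally, with $h$ a reduced equation of $D$.

We first adjust $\theta$ at the multiple fibers. Let $\rho$ be a small multiple of a function on $Y$ which equals $|y|^{2/m}$ near each point with $m>1$ and is smooth elsewhere. Then $\chi+\ddb\rho$ is an orbifold K\"ahler metric, smooth and positive in the coordinate $y^{1/m}$, and $\rho\circ f$ is smooth on $X$. We replace
\begin{equation*}
(\chi,\ \Omega,\ \varphi)\quad\text{by}\quad(\chi+\ddb\rho,\ e^{\rho\circ f}\Omega,\ \varphi-\rho\circ f)
\end{equation*}
and again write $\theta=f^*\chi$. Equation \eqref{MA} is unchanged. The form $\theta$ is now locally the pullback by $h$ of a smooth metric on a disc. In particular it is comparable to $i\,dh\wedge d\bar h$, and Proposition \ref{PropBasic} still holds, with the same proof of the trace bound. Set
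\begin{equation*}
G=\frac{\Omega}{\omega_0^{n-1}\wedge\theta},
\end{equation*}
which is locally comparable to $|dh|^{-2}$.

\begin{lemma}\label{LemLp}
There is $p>1$ such that $\int_{X_y}G^p\omega_0^{n-1}\le C$ for all $y\in Y^\circ$.
\end{lemma}

\begin{proof}
By compactness it suffices to bound the integrals of $|dh|^{-2-2\varepsilon}$ over the level sets $\{h=w\}$, $w\neq0$, in a small neighborhood of a point of a reduced fiber $D$, for some $\varepsilon>0$. By the coarea formula this integral is a constant multiple of the density at $w$ of the measure $h_*(|dh|^{-2\varepsilon}\omega_0^n)$.

Near $D$ the form $dh$ vanishes only on $D_{\rm sing}$. Take a log resolution of $D$ and of the ideal of partial derivatives of $h$ which is an isomorphism outside $D_{\rm sing}$. The preimage of our neighborhood is covered by finitely many bounded polydiscs in which $h$, the Jacobian determinant $J$ of the resolution, and the pullback of the function $|dh|$ satisfy
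\begin{equation*}
h=\prod_{j=1}^\ell z_j^{b_j},\qquad |J|\le C\prod_{j=1}^\ell|z_j|^{a_j},\qquad |dh|\ge c\prod_{j=1}^\ell|z_j|^{c_j},
\end{equation*}
with $b_j\ge1$. If the strict transform of $D$ meets the polydisc we take it to be $\{z_1=0\}$, so that $b_1=1$ and $a_1=c_1=0$. All the other divisors are exceptional, and satisfy $a_j\ge b_j$ by fact (b). Choose $\varepsilon$ with $\varepsilon c_j\le1/2$ for all $j$.

The set $\{h=w\}$ has at most $b_1$ sheets over the variables $z_2,\dots,z_n$. On each sheet, the density in question is at most the integral in these variables of
\begin{equation*}
\frac{C|J|^2|dh|^{-2\varepsilon}}{|\partial h/\partial z_1|^2}
\le C|z_1|^{2(a_1-b_1+1-\varepsilon c_1)}\prod_{j=2}^\ell|z_j|^{2(a_j-b_j-\varepsilon c_j)}
\le C\prod_{j=2}^\ell|z_j|^{-1}.
\end{equation*}
The last function is integrable and does not depend on $w$.
\end{proof}

We will use the following uniform version of Ko\l odziej's estimate, due to Di Nezza-Guedj-Guenancia \cite[Theorems A and 3.4]{dgg}. Let $(\mathcal X,\beta)$ be a K\"ahler manifold with a proper holomorphic map onto the unit disc, with connected fibers of dimension $d$. Assume that the map is a submersion away from the central fiber, and that the central fiber is reduced and normal. Given $p>1$ and $A>0$ there is a constant $C$ such that, for $0<|w|\le1/2$, every smooth function $\psi$ on $\mathcal X_w$ with
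\begin{equation*}
\beta+\ddb\psi>0,\qquad \left\|(\beta+\ddb\psi)^d/\beta^d\right\|_{L^p(\mathcal X_w,\beta^d)}\le A
\end{equation*}
satisfies $\osc\psi\le C$.

\begin{proposition}\label{PropOsc}
For all $y\in Y^\circ$ we have $\osc_{X_y}\varphi\le Cs$.
\end{proposition}

\begin{proof}
On $X_y$ we have $s^{-1}\omega_s=\omega_0+\ddb(\varphi/s)$, and by \eqref{MA} and Proposition \ref{PropBasic}
\begin{equation*}
\frac{(s^{-1}\omega_s|_{X_y})^{n-1}}{(\omega_0|_{X_y})^{n-1}}
=\frac{\omega_s^{n-1}\wedge\theta}{s^{n-1}\omega_0^{n-1}\wedge\theta}
=\frac{\tr_{\omega_s}\theta}{n}\,e^\varphi G\le CG.
\end{equation*}
By Lemma \ref{LemLp} the right-hand side is uniformly bounded in $L^p(X_y)$.

Consider a small disc in $Y$ around the image of a fiber $mD$, and let $\mathcal X$ be the normalization of the base change $y=w^m$. Since $y\circ f=h^m$ locally, $\mathcal X$ is an unramified cover of a neighborhood of $D$. Its fibers over $w\neq0$ map isomorphically to those of $f$, so all its fibers are connected. Its central fiber is reduced and is an unramified cover of $D$, hence normal. The estimate quoted above applies with $\beta$ the pullback of $\omega_0$, and bounds the oscillation of $\varphi/s$. Finitely many such discs cover $Y$, and the bound extends by continuity to those centers which lie in $Y^\circ$.
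\end{proof}

\subsection{Ricci curvature bounds}\label{FiberRicci}

We now subtract the fiberwise average of the potential, a device of Song-Tian \cite{st07} and Tosatti \cite{tosatti10}.

\begin{proof}[Proof of Theorem \ref{ThmFibers} (1)]
On $Y^\circ$ let $\underline\varphi=V^{-1}f_*(\varphi\,\omega_0^{n-1})$, where $V=\int_{X_y}\omega_0^{n-1}$. We regard functions on $Y^\circ$ as functions on $f^{-1}(Y^\circ)$. Proposition \ref{PropOsc} gives $|\varphi-\underline\varphi|\le Cs$. Lemma \ref{LemLp} gives
\begin{equation*}
f_*\omega_0^n\le Cf_*\Omega=C\Big(\int_{X_y}G\,\omega_0^{n-1}\Big)\chi\le C\chi,
\end{equation*}
and therefore
\begin{equation*}
\ddb\underline\varphi\ge-V^{-1}f_*\big((\theta+s\omega_0)\wedge\omega_0^{n-1}\big)\ge-C\chi.
\end{equation*}
Together with \eqref{LapPhi} and $\theta\le C\omega_s$ this yields
\begin{equation}\label{LapAvg}
\Delta_{\omega_s}(\varphi-\underline\varphi)\le C-s\tr_{\omega_s}\omega_0.
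\end{equation}

Let $\sigma\le0$ be a smooth function on $Y^\circ$ with logarithmic poles at the points of $Y\setminus Y^\circ$ and with $\ddb\sigma\ge-\chi$. Let $B\geq0$ bound the bisectional curvature of $\omega_0$ from above. For $0<\varepsilon\le1$ the function
\begin{equation*}
Q=\log(s\tr_{\omega_s}\omega_0)-\frac{B+1}{s}(\varphi-\underline\varphi)+\varepsilon\sigma
\end{equation*}
attains its maximum on $f^{-1}(Y^\circ)$. At a maximum point, \eqref{ChernLu} and \eqref{LapAvg} give
\begin{equation*}
0\ge\Delta_{\omega_s}Q\ge\tr_{\omega_s}\omega_0-C/s.
\end{equation*}
Hence $Q\le C$ everywhere, with $C$ independent of $\varepsilon$. Letting $\varepsilon\to0$ we obtain \eqref{Lower} on $f^{-1}(Y^\circ)$, and by continuity on $X$. The Ricci curvature bounds follow from \eqref{CEs}.
\end{proof}

\section{Crepant resolutions}\label{GT}

\noindent In this section we prove Theorem \ref{ThmRate}. Since $\omega(t)$ depends continuously on $t$, we may assume that $s$ is small. To lighten the notation we write the proof for one singular point. In general the same construction is made at each of them, and nothing is glued if there are none.

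By the base point free theorem, $K_X$ is the pullback of an ample line bundle on $Y$, which must be $K_Y$. Hence $f:X\to Y$ is crepant and is an isomorphism over the smooth locus, and the singular point is modeled on $\C^n/\Gamma$ with $\Gamma\subset SU(n)$ acting freely away from the origin. The theorem of Aubin and Yau \cite{aubin,yau78}, in its orbifold form \cite{faulk}, provides an orbifold K\"ahler metric $\omega_Y$ with $\Ric\omega_Y=-\omega_Y$.

Write $r=|z|$ and $dV=(\ddb r^2)^n$ on $\C^n$. We can choose the uniformizing chart $\{r<r_1\}$ so that
\begin{equation}\label{KEchart}
\omega_Y=\ddb(r^2+q),\qquad \omega_Y^n=e^{H}dV,\qquad H=r^2+q+k,
\end{equation}
where $q$ and $k$ are smooth and $\Gamma$-invariant, $q=O(r^3)$, and $k$ is pluriharmonic with $k(0)=0$. In particular $H=O(r)$.

\subsection{The ALE model}\label{ALE}

Attaching the rest of $\C^n/\Gamma$ to the open set $U=\{r<r_1\}\subset X$ produces a crepant resolution $M\to\C^n/\Gamma$, with compact exceptional set $E=\{r=0\}$. The form $dz=dz_1\wedge\dots\wedge dz_n$ extends to $M$ without zeros, so $dV$ is a smooth volume form on $M$ with $\ddb\log dV=0$. The function $k$ is the real part of an invariant holomorphic function, so it is smooth and pluriharmonic on $U$.

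Let $\xi=\sum z_j\partial/\partial z_j$. Invariant holomorphic forms extend to any resolution of a quotient singularity \cite[Lemma 1.11]{steenbrink}. Applying this to $\iota_\xi dz$ shows that $\xi$ extends holomorphically to $M$. As $M\to\C^n/\Gamma$ is proper, $\xi$ generates an action $\delta_\lambda$, $\lambda\in\C^*$, which lifts scalar multiplication. This is the action in \eqref{gamma}. Its fixed set $Z$ is contained in $E$.

The class of $\omega_0$ in $H^2(U,\mathbb R)=H^2(M,\mathbb R)$ contains a K\"ahler metric which equals $\ddb r^2$ near infinity. To see this, pull $\omega_0$ back to the punctured ball in $\C^n$. It extends across the origin as a closed positive current, so $\omega_0=\ddb\psi$ on $U\setminus E$. Cut $\psi$ off in an annulus in $U$, and add a large multiple $A$ of a smooth plurisubharmonic function of $r$ which is constant near $E$ and equals $r^2$ on and outside that annulus. This gives a K\"ahler metric equal to $\omega_0$ near $E$ and to $A\,\ddb r^2$ near infinity, and we pull it back by $\delta_{1/\sqrt A}$.

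By Joyce \cite[Theorem 8.2.3]{joyce}, this class contains a unique Ricci-flat ALE K\"ahler metric $g$, and for large $r$
\begin{equation}\label{Decay}
g=\ddb(r^2+u),\qquad |\nabla^ju|=O(r^{2-2n-j})\quad(j\ge0).
\end{equation}
The function $\log(g^n/dV)$ is pluriharmonic and decays, so $g^n=dV$. By uniqueness $g$ is invariant under the unit circle in $\C^*$, and after averaging so is $u$. Quotient singularities are rational, so $H^1(U,\mathcal O)=0$ and
\begin{equation*}
\omega_0=g+\ddb\psi_0\quad\text{on }U
\end{equation*}
for a smooth function $\psi_0$.

The group $\pi_1(M)$ is a quotient of $\pi_1(M\setminus E)=\Gamma$, so the circle action has a real moment map $\mu$, with $\iota_\xi g=i\bar\partial\mu$. We normalize it so that $\mu=r^2+\xi u$ for large $r$. Then
\begin{equation}\label{Moment}
|\mu-r^2|\le C(1+r)^{-2},\qquad |\partial\mu|_g^2\le\mu+C,\qquad |\ddb\mu|_g\le C.
\end{equation}
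Moreover $\mathcal L_\xi g=\ddb\mu$ and $\mathcal L_\xi dV=n\,dV$, so
\begin{equation}\label{Flow}
\Delta_g\mu=n,\qquad \frac{d}{d\tau}\delta_{e^\tau}^*g=2\,\delta_{e^\tau}^*\ddb\mu\quad(\tau\in\mathbb R).
\end{equation}
The following lemma explains the exponent in Theorem \ref{ThmRate}.

\begin{lemma}\label{LemWeights}
Let $\gamma$ be given by \eqref{gamma}. For $0<\lambda\le1$ we have $\tr_g\delta_\lambda^*g\le C\lambda^{-2\gamma}$ on $M$. If $\gamma>0$, then $\tr_g\delta_\lambda^*g\ge\lambda^{-2\gamma}$ at some point of $Z$.
\end{lemma}

\begin{proof}
The lower bound holds at a fixed point with weight $-\gamma$. For the upper bound, let $\ell(x)$ be the smallest eigenvalue of $\ddb\mu$ with respect to $g$ at $x$. Fix $x\in M$ and a nonzero tangent vector $v$ at $x$, and let $x_\tau,v_\tau$ be their images under $\delta_{e^{-\tau}}$. By \eqref{Flow},
\begin{equation}\label{Cocycle}
\frac{d}{d\tau}\log|v_\tau|_g\le-\ell(x_\tau).
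\end{equation}
Formula \eqref{Flow} also shows that at a fixed point the eigenvalues of $\ddb\mu$ are the weights. So $-\ell\le\gamma$ on $Z$, and we may assume $x\notin Z$.

By \eqref{Decay} we have $\ell>0$ outside a compact sublevel set $K=\{\mu\le a\}$. The moment map is a Morse-Bott function with critical set $Z$ \cite{frankel}. Hence $\mu(Z)$ is finite, and on $K$
\begin{equation}\label{MorseBott}
\dist(\cdot,Z)\le C|\nabla\mu|,\qquad \dist(\mu,\mu(Z))\le C|\nabla\mu|^2.
\end{equation}
As $\ell$ is Lipschitz on $K$, we obtain $-\ell\le\gamma+C|\nabla\mu|$ on $K$, while $-\ell\le\gamma$ outside $K$. Up to a constant change of speed, $x_\tau$ follows the downward gradient flow of $\mu$. Using $\mu$ as the variable of integration and applying \eqref{MorseBott},
\begin{equation*}
\int_{\{\tau\geq0:\,x_\tau\in K\}}|\nabla\mu|(x_\tau)\,d\tau\le C\int_{\min\mu}^{a}\frac{db}{\dist(b,\mu(Z))^{1/2}}\le C,
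\end{equation*}
independently of $x$. Integrating \eqref{Cocycle} gives $|v_\tau|_g\le Ce^{\gamma\tau}|v|_g$.
\end{proof}

\subsection{The reference metric}\label{Reference}

Consider the scaled model
\begin{equation*}
g_s=s\,\delta_{1/\sqrt s}^*\,g.
\end{equation*}
It satisfies $g_s^n=dV$ and is uniformly equivalent to the Euclidean metric on $\{r\ge\sqrt s\}$. Integrating \eqref{Flow} gives $g_s=sg+\ddb P_s$, where
\begin{equation*}
P_s=2s\int_0^{T}\mu\circ\delta_{e^\tau}\,d\tau=(1-s)r^2+2s\int_0^{T}(\mu-r^2)\circ\delta_{e^\tau}\,d\tau,\qquad T=\log\frac1{\sqrt s}.
\end{equation*}
The function $P_s$ is smooth on $M$. Since $\int_0^T(1+e^\tau r)^{-2}d\tau\le\min(1/r,1/\sqrt s)$, it follows from \eqref{Moment} that on $U$
\begin{equation}\label{Ps}
|P_s-r^2|\le\frac{Cs}{r+\sqrt s}.
\end{equation}
By \eqref{Decay}, $P_s-r^2$ is also $O(s)$ in $C^4$ on each compact subset of $U\setminus E$.

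Fix a smooth function $\eta:\mathbb R\to[0,1]$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$, and let $\eta_s=\eta(r/\sqrt s)$. Because $q=O(r^3)$, near $E$ we have
\begin{equation}\label{Small}
|\ddb(\eta_sq)|_{g_s}\le Cr.
\end{equation}
Let $r_0<r_1/2$ be a small constant, independent of $s$, and put $\zeta=1-\eta(r/r_0)$. On $U$ define
\begin{equation*}
\Omega_s=\exp\Big(\zeta\,(P_s-s\psi_0+\eta_sq)+(1-\zeta)(r^2+q)+k\Big)\,dV.
\end{equation*}
By \eqref{KEchart} this equals $\omega_Y^n$ for $r\ge2r_0$, so it extends by $\omega_Y^n$ to a smooth volume form on $X$. Our reference form is
\begin{equation*}
\hat\omega=s\omega_0+\ddb\log\Omega_s.
\end{equation*}
On the inner region $\{r\le r_0\}$ we have
\begin{equation}\label{Inner}
\hat\omega=g_s+\ddb(\eta_sq).
\end{equation}
On its complement in $X$, which we call the outer region, $\hat\omega=\omega_Y+O(s)$ in $C^2$ and $\Omega_s=e^{O(s)}\omega_Y^n$. By \eqref{Small}, if $r_0$ and $s$ are small then $\hat\omega$ is a K\"ahler metric, and it is uniformly equivalent to $g_s$ on the inner region.

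\begin{lemma}\label{LemError}
The curvature of $\hat\omega$ is bounded by $C/s$. The function $F=\log(\Omega_s/\hat\omega^n)$ satisfies $|F|\le Cs/(r+\sqrt s)$ on the inner region and $|F|\le Cs$ on the outer region.
\end{lemma}

\begin{proof}
Only the inner region needs an argument. There \eqref{Inner} gives
\begin{equation*}
s^{-1}\delta_{\sqrt s}^*\hat\omega=g+\ddb\big(s^{-1}\eta(r)\,q(\sqrt s\,z)\big)\quad\text{on }\{r\le r_0/\sqrt s\}.
\end{equation*}
The last term is supported in $\{r\ge1\}$, is small, and has uniformly bounded first and second derivatives. So this metric has uniformly bounded curvature, which is the first claim.

By \eqref{Ps} and $(1-\eta_s)q=O(s^{3/2})$,
\begin{equation*}
\log(\Omega_s/dV)=H+O\big(s/(r+\sqrt s)\big).
\end{equation*}
We show that $\log(\hat\omega^n/dV)$ has the same expansion. Choose $L\ge2$ such that $u$ is defined and $|\ddb u|\le1/4$ for $r\ge L$. If $r\le L\sqrt s$, then $\log(\hat\omega^n/dV)$ and $H$ are both $O(\sqrt s)$, by \eqref{Small} and $g_s^n=dV$, which suffices.

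If $L\sqrt s\le r\le r_0$, write the matrices of $\omega_Y$ and $g_s$ in the coordinates $z$ as $I+A$ and $I+B$. The matrix of $\hat\omega$ is $I+A+B$, and
\begin{equation*}
|A|\le\min(Cr,1/4),\qquad |B|\le\min(Cs/r^2,1/4)
\end{equation*}
for small $r_0$. The smooth function $\log\det(I+A+B)-\log\det(I+A)-\log\det(I+B)$ vanishes when $A=0$ or $B=0$, so it is $O(|A||B|)=O(s/r)$. Since $\log\det(I+A)=H$ and $\det(I+B)=1$, the lemma follows.
\end{proof}

\subsection{$C^0$ estimate}\label{GTC0}

Let $\phi=\log(\omega_s^n/\Omega_s)$. By \eqref{CEs},
\begin{equation}\label{MAhat}
\omega_s=\hat\omega+\ddb\phi,\qquad \log\frac{\omega_s^n}{\hat\omega^n}=\phi+F.
\end{equation}
The curvature of $\hat\omega$ has order $1/s$, so for the $C^2$ estimate we need $\phi$ to be $O(s)$. Near $E$ we only know that $F=O(\sqrt s)$, and we make up the difference with a barrier built from the moment map.

\begin{proposition}\label{PropC0}
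We have $|\phi|\le Cs$.
\end{proposition}

\begin{proof}
By \eqref{Moment} we can choose a constant $N$ with $\mu+N\ge\max(1,|\partial\mu|_g^2)$. Then $b=(\mu+N)^{1/2}$ satisfies
\begin{equation*}
\Delta_gb=\frac{n}{2b}-\frac{|\partial\mu|_g^2}{4b^3}\ge\frac{3}{4b},\qquad |\ddb b|_g\le\frac Cb.
\end{equation*}
The function $b_s=\sqrt s\;b\circ\delta_{1/\sqrt s}$ is comparable to $r+\sqrt s$ and satisfies the same two inequalities with respect to $g_s$. By \eqref{Small} and \eqref{Inner}, if $r_0$ was chosen small enough then $\Delta_{\hat\omega}b_s\ge1/(2b_s)$ on the inner region. Let $\varrho=\zeta b_s+1-\zeta$, extended by $1$ to $X$. On the outer region $\varrho$ is bounded in $C^2$ and bounded away from zero. Together with Lemma \ref{LemError}, this gives a constant $C_1$ such that on all of $X$
\begin{equation}\label{Barrier}
\frac{\sqrt s}{C_1}\le\varrho\le C_1,\qquad \Delta_{\hat\omega}\varrho\ge\frac1{2\varrho}-C_1,\qquad |\ddb\varrho|_{\hat\omega}\le\frac{C_1}\varrho,\qquad |F|\le\frac{C_1s}{\varrho}.
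\end{equation}
Set $A=4C_1$.

At a maximum of $\phi+As\varrho$ we have $0<\omega_s\le\hat\omega-As\,\ddb\varrho$. By \eqref{MAhat} and $\log(1+x)\le x$,
\begin{equation*}
\phi\le-F-As\,\Delta_{\hat\omega}\varrho\le\frac{C_1s}\varrho-\frac{As}{2\varrho}+AC_1s\le AC_1s
\end{equation*}
at that point. Hence $\phi\le2AC_1s$ on $X$.

At a minimum of $\phi-As\varrho$ we have $\omega_s\ge\hat\omega+As\,\ddb\varrho$. By \eqref{Barrier} the last term has norm $O(\sqrt s)$. Using $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, we find at that point
\begin{equation*}
\phi\ge-\frac{C_1s}{\varrho}+\frac{As}{2\varrho}-AC_1s-\Big(\frac{AC_1s}{\varrho}\Big)^2\ge-AC_1s
\end{equation*}
for small $s$, because $s/\varrho\le C_1\sqrt s$. Hence $\phi\ge-2AC_1s$ on $X$.
\end{proof}

\subsection{$C^2$ estimate}\label{GTC2}

The Chern-Lu inequality requires no upper bound on the Ricci curvature of $\omega_s$, so it remains available when that curvature is large.

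\begin{proposition}\label{PropC2}
We have $C^{-1}\hat\omega\le\omega_s\le C\hat\omega$ on $X$.
\end{proposition}

\begin{proof}
By Lemma \ref{LemError} the bisectional curvature of $\hat\omega$ is at most $C_2/s$. Since $\Delta_{\omega_s}\phi=n-\tr_{\omega_s}\hat\omega$, inequality \eqref{ChernLu} gives
\begin{equation*}
\Delta_{\omega_s}\Big(\log\tr_{\omega_s}\hat\omega-\frac{C_2+1}{s}\,\phi\Big)\ge\frac1s\big(\tr_{\omega_s}\hat\omega-C\big).
\end{equation*}
The maximum principle and Proposition \ref{PropC0} yield $\tr_{\omega_s}\hat\omega\le C$. The ratio $\omega_s^n/\hat\omega^n=e^{\phi+F}$ is bounded by \eqref{Barrier}, so the opposite inequality holds as well.
\end{proof}

\subsection{The rate of blow-up}\label{GTRate}

It remains to compare $\hat\omega$ with the initial metric.

\begin{proof}[Proof of Theorem \ref{ThmRate}]
By \eqref{Scalar} and Proposition \ref{PropC2}, the quantity $1+\sup_X|R(t)|$ is comparable to $1+\sup_Xs\tr_{\hat\omega}\omega_0$. On the outer region $s\tr_{\hat\omega}\omega_0=O(s)$. On the compact inner region $\omega_0$ is equivalent to $g$, and $\hat\omega$ is uniformly equivalent to $g_s$. So there $s\tr_{\hat\omega}\omega_0$ is comparable to
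\begin{equation*}
s\tr_{g_s}g=\big(\tr_g\delta_{\sqrt s}^*\,g\big)\circ\delta_{1/\sqrt s}.
\end{equation*}
By Lemma \ref{LemWeights} this is at most $Cs^{-\gamma}$. If $\gamma>0$, it is at least $s^{-\gamma}$ at a fixed point, which lies in $E$ and hence in the inner region. If $\gamma=0$ the lower bound in the theorem is trivial. As $s=1/t$, the proof is complete.
\end{proof}

\section{Minimal surfaces}\label{Surfaces}

\noindent We finish by specializing to dimension two, where a nef canonical bundle is semiample by the classification of surfaces.

\begin{proof}[Proof of Corollary \ref{CorSurfaces}]
If $\kappa=0$, then $\theta=0$ and \eqref{MA} reads $(\omega_0+\ddb(\varphi/s))^2=e^\varphi\Omega$. The right-hand side is bounded, so $\osc_X\varphi\le Cs$ by Yau's $C^0$ estimate \cite{yau78}. The maximum principle for $\log(s\tr_{\omega_s}\omega_0)-A\varphi/s$, with \eqref{ChernLu}, \eqref{LapPhi} and $A$ large, gives \eqref{Lower}.

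If $\kappa=1$, the claim is Theorem \ref{ThmFibers}, since a normal curve is smooth.

If $\kappa=2$, the singular points of the canonical model are rational double points $\C^2/\Gamma$ with $\Gamma\subset SU(2)$. Theorem \ref{ThmRate} applies, and it remains to verify \eqref{table}. We use the standard toric description of the minimal resolution of an $A_{p-1}$ singularity, the quotient of $\C^2$ by $(a,b)\mapsto(\epsilon a,\epsilon^{-1}b)$ with $\epsilon^p=1$. It is covered by $p$ copies of $\C^2$ with coordinates
\begin{equation}\label{Charts}
\Big(\frac{a^{p-j}}{b^j},\ \frac{b^{j+1}}{a^{p-j-1}}\Big),\qquad j=0,\dots,p-1.
\end{equation}
A diagonal action of $\C^*$ on $(a,b)$ is linear in each chart, so the weights at the fixed points are exactly the weights of these coordinates.

For $A_k$ we take $p=k+1$ and $(a,b)=(z_1,z_2)$, both of weight $1$. The weights of \eqref{Charts} are $k+1-2j$ and $2j+1-k$. The smallest is $1-k$, so $\gamma=k-1$.

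In the other cases $\Gamma$ is a binary dihedral or polyhedral group and contains $-1$. The minimal resolution of $\C^2/\{\pm1\}$ is the total space of $\mathcal O_{\mathbb P^1}(-2)$, with $\C^*$ acting on its fibers with weight $2$. The group $\Gamma/\{\pm1\}$ acts on it freely outside three orbits in the zero section, whose stabilizers are cyclic of orders
\begin{equation*}
(2,2,k-2),\quad(2,3,3),\quad(2,3,4),\quad(2,3,5)
\end{equation*}
for $D_k$ $(k\ge4)$, $E_6$, $E_7$, $E_8$ respectively. At the other points of the zero section the weights are $0$ and $2$.

At a point with stabilizer of order $p$, choose linear coordinates in which the point is the line $\{z_2=0\}$ and its stabilizer in $\Gamma$ is generated by $\operatorname{diag}(e^{\pi i/p},e^{-\pi i/p})$. Then $a=z_2/z_1$ and $b=z_1^2$ are coordinates on $\mathcal O_{\mathbb P^1}(-2)$ of weights $0$ and $2$, and the quotient has an $A_{p-1}$ singularity there. Resolving these three singularities gives a crepant resolution of $\C^2/\Gamma$, which is therefore $M$. The weights of \eqref{Charts} are now $-2j$ and $2j+2$. Hence $\gamma=2(p-1)$ for the largest of the three orders $p$, that is, $\gamma=2k-6,\,4,\,6,\,8$ respectively.

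This proves \eqref{table}. The only entry equal to zero is that of $A_1$.
\end{proof}

\end{document}
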